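\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Forced planar flows on minimal sets of almost periodic parabolic equations on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the skew-product semiflow of
\[
u_t=u_{xx}+f(t,x,u,u_x),\quad x\in S^1=\R/2\pi\Z,
\]
with $f$ uniformly almost periodic in $t$. Every minimal set is shown to be residually embedded into an almost automorphically forced Lipschitz differential equation in the plane. No symmetry, stability or spectral condition is needed. If an $\omega$-limit set $\Omega$ has $\dim V^c(\Omega)\le1$, or $\dim V^c(\Omega)=2$ with $\dim V^u(\Omega)$ odd, or is uniquely ergodic or linearly stable, then all of $\Omega$ is embedded into an almost periodically forced planar equation.

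When $f=f(t,u,u_x)$, every $\omega$-limit set without spatially homogeneous points is embedded into an almost periodic amplitude--phase system on $\R\times S^1$. For general $f$ the word ``residually'' cannot be removed: for each $n$ we construct a smooth limit periodic $f(t,x,u)$ with a minimal set that does not embed into $\R^n\times H(f)$.
\end{abstract}

\section{Introduction}

This paper is concerned with the limit sets of
\begin{equation}\label{eq}
u_t=u_{xx}+f(t,x,u,u_x),\quad t>0,\ x\in S^1=\R/2\pi\Z .
\end{equation}
Our standing assumption is that $f$ is $C^3$ and that its derivatives of orders $0$ to $3$ are almost periodic in $t$, uniformly on compact sets of the other variables.

Write $Y=H(f)$ for the hull of $f$, the closure of its time translates in the compact open topology. Translation $g\mapsto g\cdot t$ is a minimal flow on $Y$, and it preserves a metric $d_Y$. Let $X\subset C^1(S^1)$ be the fractional power space of $-\partial_x^2$ on $L^2(S^1)$ with an exponent in $(3/4,1)$, and let $\|\cdot\|$ be its norm. If $\varphi(t,\cdot;u,g)$ is the solution with initial value $u$ of \eqref{eq} with $g\in Y$ in place of $f$, then
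\[
\Pi^t(u,g)=(\varphi(t,\cdot;u,g),g\cdot t)
\]
is a local skew-product semiflow on $X\times Y$. By an $\omega$-limit set we always mean that of a bounded forward orbit. Such a set is compact, connected and invariant, and every minimal set is an example.

In the autonomous case, Fiedler and Mallet-Paret \cite{FM} proved a Poincar\'e--Bendixson theorem and showed that $u\mapsto(u(x_0),u_x(x_0))$ embeds each $\omega$-limit set into the plane. Components of the Birkhoff center were treated recently in \cite{CZZ}. In the time-periodic case, Tere\v s\v c\'ak \cite{Te} embedded every $\omega$-limit set of the Poincar\'e map into $\R^2$, and Slijep\v cevi\'c \cite{Sl} obtained the corresponding result for the union of the supports of invariant measures. Two dimensions are needed, since Sandstede and Fiedler \cite{SF} realized time-periodic planar vector fields in \eqref{eq}.

The almost periodic problem was taken up by Shen, Wang and Zhou \cite{SWZ}. Their main theorem \cite[Theorem 3.1]{SWZ} concerns a spatially inhomogeneous minimal set $M$ for $f=f(t,u,u_x)$. Let $V^c(M)$ and $V^u(M)$ be its center and unstable spaces. If $\dim V^c(M)=2$ and $\dim V^u(M)$ is odd, then $M$ is residually embedded into an almost automorphically forced circle flow. If $\dim V^c(M)=1$, it is embedded into an almost periodically forced one. The same authors studied $\omega$-limit sets under similar hypotheses in \cite{SWZ2}. In \cite{SWZ3} they proved the residual embedding of $M$ with no hypothesis on $V^c(M)$. These results all use the invariance of the equation under shifts of $x$.

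When $f$ depends on $x$, a residual embedding into $\R^2\times Y$ was known for stable and linearly stable minimal sets \cite[Theorem 5.1]{SWZ}. The general case is left open in \cite[Section 1.2]{SWZ3}, the obstacle being control of the zero number on a minimal set. The abstract embedding result of Zhou \cite{Zh} takes such control as a hypothesis. For arbitrary $f=f(t,x,u,u_x)$ we will prove the following.

\medskip
\noindent$\bullet$ {\it Every minimal set is residually embedded into $\R^2\times H(f)$. Up to an almost one-to-one extension, it is an invariant set of an almost automorphically forced planar Lipschitz equation. The same holds for any compact set that is the closure of a union of minimal sets (see Theorem \ref{thmA}).}

\medskip
\noindent$\bullet$ {\it An $\omega$-limit set $\Omega$ is embedded, over the whole hull, into an almost periodically forced planar Lipschitz equation in each of the following cases: $\dim V^c(\Omega)\le1$; $\dim V^c(\Omega)=2$ and $\dim V^u(\Omega)$ is odd; $\Omega$ is uniquely ergodic; $\Omega$ is linearly stable (see Theorem \ref{thmB}).}

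\medskip
\noindent In the spatially homogeneous case the method sharpens the circle flow theorems.

\medskip
\noindent$\bullet$ {\it If $f=f(t,u,u_x)$, every $\omega$-limit set without spatially homogeneous points is embedded, over the whole hull, into a system $\dot m=A(m,g\cdot t)$, $\dot c=B(m,g\cdot t)$ on a cylinder (see Theorem \ref{thmC}).}

\medskip
\noindent Finally, the first result is sharp, and Tere\v s\v c\'ak's theorem fails for almost periodic equations.

\medskip
\noindent$\bullet$ {\it For every $n$ there is a smooth almost periodic $f=f(t,x,u)$ with a minimal set that is not homeomorphic to any subset of $\R^n\times H(f)$ (see Theorem \ref{thmD}).}

\medskip
In place of the shift symmetry we use the recurrence of pairs of points in a common fibre. The zero number cannot drop along a nonwandering pair. We show that all pairs in a generic fibre of a minimal set are nonwandering, by combining Glasner's construction of relatively invariant measures \cite{Gl75} with the covering argument for weak mixing of open proximal extensions \cite{vdW,Gl05}. In an arbitrary fibre we show that all pairs are chain recurrent. This suffices when at most one Floquet bundle fails to be hyperbolic.

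Section 2 collects the tools. The two planar reduction theorems are proved in Section 3, and Section 4 treats $f=f(t,u,u_x)$. The counterexample occupies Section 5.

\section{Notations and preliminary results}

We recall some facts on compact flows, the zero number and Floquet bundles, and then estimate differences of solutions in a compact invariant set.

\subsection{Extensions of compact flows}

An {\it extension} of $Y$ is a compact metric flow $K$ with a flow homomorphism $p:K\to Y$. As $Y$ is minimal, $p$ is onto. We use the letter $p$ for all such maps, and put
\[
K_y=p^{-1}(y),\qquad K^{(2)}=\{(\omega_1,\omega_2)\in K\times K:p(\omega_1)=p(\omega_2)\}.
\]
Points of the flow $K^{(2)}$ are called {\it pairs}. The map $y\mapsto K_y$ is upper semicontinuous. By Fort's theorem \cite{Fo}, its points of continuity for the Hausdorff metric form a residual set $Y_0(K)$. This set is invariant, and
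\begin{equation}\label{open}
Y_0(K)\cap p(U)\subset\operatorname{int}p(U)\quad\text{for every open }U\subset K.
\end{equation}
If $K$ is minimal, every nonempty open $U$ contains points over $Y_0(K)$, so $p(U)$ has nonempty interior.

A minimal extension with a one-point fibre is an {\it almost $1$-cover} of $Y$. It is an almost automorphic flow, and continuous functions on it are almost automorphic in $t$ along the orbit of any one-point fibre. For this and the next lemma see \cite{SY}.

\begin{lemma}\label{scalar}
Let $M$ be a compact minimal set of a skew-product flow or homeomorphism with fibre $\R$, increasing fibre maps, and compact minimal metric base. Then $M_y$ is a single point for each continuity point $y$.
\end{lemma}
\begin{proof}
Some sequence of translates of the top point of $M_y$ converges to the bottom point. The translates are the top points of their fibres, so by continuity they also converge to the top point.
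\end{proof}

A point $q$ of a compact flow is {\it nonwandering} if each neighborhood $U$ of $q$ meets $U\cdot t$ for arbitrarily large $t$. It is {\it chain recurrent} if for all $\varepsilon,T>0$ there are points $q=q_0,\dots,q_n=q$, $n\ge1$, and times $t_i\in[T,2T]$ with $d(q_i\cdot t_i,q_{i+1})<\varepsilon$. The chain recurrent set is invariant and is unchanged by time reversal \cite{Co}.

\begin{definition}
An {\it embedding} of one flow into another is a homeomorphism onto an invariant subset that commutes with the flows. A compact invariant set $K\subset X\times Y$ is {\it residually embedded} into $\R^n\times Y$ if, for some residual invariant $Y_0\subset Y$, the flow on $K\cap p^{-1}(Y_0)$ is conjugate to a skew-product flow on a subset of $\R^n\times Y_0$.

A {\it Lipschitz field} over a compact flow $Z$ is a bounded continuous map $G:\R^n\times Z\to\R^n$ that is Lipschitz in the first variable, uniformly in the second. The equation $\dot\xi=G(\xi,\zeta\cdot t)$ then generates a flow on $\R^n\times Z$.
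\end{definition}

\begin{lemma}\label{ext}
Let $E\subset\R^n\times Z$ be compact. A continuous map $G:E\to\R^n$ that is Lipschitz in the first variable, uniformly in the second, extends to a Lipschitz field.
\end{lemma}
\begin{proof}
We treat each component of $G$ separately. Let $\ell$ be the Lipschitz constant, and let $\rho(r)$ be the supremum of $|G(\xi,\zeta)-G(\xi',\zeta')|-\ell|\xi-\xi'|$ over points of $E$ with $d(\zeta,\zeta')\le r$. By compactness $\rho$ is bounded and $\rho(0+)=0$. It therefore has a continuous majorant $\bar\rho$ with $\bar\rho(0)=0$. McShane's formula
\[
\min_{(\xi',\zeta')\in E}\big\{G(\xi',\zeta')+\ell|\xi-\xi'|+\bar\rho(d(\zeta,\zeta'))\big\},
\]
truncated above at $\max_EG$, gives the extension.
\end{proof}

\subsection{Zero number and Floquet bundles}

For $v\in C^1(S^1)$ let $z(v)$ be the number of zeros of $v$. If all zeros of $v$ are simple, then $z$ is constant on a $C^1$-neighborhood of $v$.

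\begin{lemma}[Angenent \cite{An}]\label{zero}
Let $v$ be a nontrivial solution of
\begin{equation}\label{lin}
v_t=v_{xx}+a(t,x)v_x+b(t,x)v,\quad x\in S^1,
\end{equation}
on an open time interval, with $a,a_t,a_x,b$ locally bounded. Then $z(v(t))$ is finite and nonincreasing. If $v(t_0)$ has a multiple zero, then $z(v(s))>z(v(t))$ for $s<t_0<t$.
\end{lemma}

We call $t$ a {\it simple time} for $v$ if $v(t)$ has only simple zeros. By Lemma \ref{zero}, the remaining times form a discrete set.

Let $K\subset X\times Y$ be compact, connected and invariant. The semiflow on $K$ extends to a flow $\omega\cdot t$ (see Lemma \ref{two}). Let $\Psi(t,\omega)$ be the solution operator of the equation linearized along the orbit of $\omega\in K$. The Sacker--Sell decomposition is $X=V^u(\omega)\oplus V^c(\omega)\oplus V^s(\omega)$, where $V^c$ belongs to the spectral interval containing $0$ and is trivial if there is none. The dimensions of $V^u$ and $V^c$ are finite and independent of $\omega$.

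An invariant bundle is {\it expanding} if $\|\Psi(t,\omega)v\|\ge C^{-1}e^{\mu t}\|v\|$ on it for all $t\ge0$ and some $C,\mu>0$. It is {\it contracting} if instead $\|\Psi(t,\omega)v\|\le Ce^{-\mu t}\|v\|$. Thus $V^u$ is expanding and $V^s$ is contracting.

\begin{lemma}[{\cite[Section 9]{CLM}, \cite[Lemmas 2.6 and 2.9]{SWZ}}]\label{floq}
There are linearly independent continuous invariant bundles $W_i(\omega)\subset X$, $i\ge0$, over $K$, with $\dim W_0=1$ and $\dim W_i=2$ for $i\ge1$, such that:
\begin{itemize}
\item[\rm(i)] The nonzero elements of $W_i\oplus\dots\oplus W_j$ are the values $\psi(0)$ of the exponentially bounded entire solutions of the linearized equation with $2i\le z(\psi(t))\le2j$ for all $t$.
\item[\rm(ii)] For $i<j$ there are $C,\mu>0$ such that $\|\Psi(t,\omega)w\|\le Ce^{-\mu t}\|\Psi(t,\omega)v\|$ for all $t\ge0$, $\omega\in K$ and unit vectors $v\in W_i(\omega)$, $w\in W_j(\omega)$.
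\item[\rm(iii)] If $\dim V^u\ge2k-1$, then $W_i\subset V^u$ for $i<k$. If $\dim V^u+\dim V^c\le2k+1$, then $W_i\subset V^s$ for $i>k$.
\end{itemize}
\end{lemma}

The references state (ii) in the $L^2$ norm, which is uniformly equivalent to $\|\cdot\|$ on each of these finite-dimensional bundles.

\subsection{Differences of solutions in a compact invariant set}

Let $K\subset X\times Y$ be compact and invariant, and fix $\vartheta\in(0,1)$. Each point of $K$ lies on an entire solution $u(t,x)$ that stays in $K$. By parabolic regularity, $u$ and $u_x$ are bounded in $C^{1+\vartheta/2,2+\vartheta}(\R\times S^1)$, uniformly over $K$. In particular, the $X$ and $C^3$ topologies agree on $K$. The difference $v=u^1-u^2$ of two such solutions over the same $g$ satisfies \eqref{lin}, where $a$ and $b$ are the averages of $g_{u_x}$ and $g_u$ over the segment from $(u^2,u^2_x)$ to $(u^1,u^1_x)$. These coefficients and their first derivatives are uniformly bounded and uniformly H\"older continuous.

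The following estimate comes from the usual spectral gap argument. For autonomous versions and their use in Lipschitz reductions, see Romanov \cite{Ro} and Kukavica \cite{Ku}.

\begin{lemma}\label{two}
There is $C=C(K)$ such that every such difference satisfies
\[
\|v(t)\|_{C^{3+\vartheta}}\le Ce^{C|t-s|}\|v(s)\|_{L^2}\quad\text{for all }s,t\in\R .
\]
\end{lemma}
\begin{proof}
We remove the drift as in \cite{CLM}. Let $\bar a(t)$ be the spatial mean of $a$, let $\dot c=-\bar a$, and put $r=\exp\big(\frac12\int_0^x(a-\bar a)\big)$. Then $\hat v(t,x)=(rv)(t,x+c(t))$ solves $\hat v_t=\hat v_{xx}+\hat b\hat v$ with $|\hat b|\le Q=Q(K)$. The $L^2$ norms of $v$ and $\hat v$ are uniformly equivalent.

Fix an integer $n\ge Q$. Let $I(t)$ and $J(t)$ be the squared $L^2$ norms of the parts of $\hat v(t)$ with Fourier modes $|k|\le n$ and $|k|>n$, respectively. Then
\[
\tfrac12(J-I)'\le-(n+1)^2J+n^2I+Q(I+J)\le-(n^2+Q)(J-I).
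\]
Since $J-I$ is bounded on $\R$, this forces $J\le I$ at all times. Hence $\frac12I'\ge-(n^2+2Q)I$, and $\|v(t)\|_{L^2}\le Ce^{C|t-s|}\|v(s)\|_{L^2}$ for $t\le s$. For $t\ge s$ the same bound follows from $\frac12(I+J)'\le Q(I+J)$. Finally, interior estimates for \eqref{lin} and for its $x$-derivative bound $\|v(t)\|_{C^{3+\vartheta}}$ by $C\sup_{[t-1,t]}\|v\|_{L^2}$.
\end{proof}

In particular, backward orbits in $K$ are unique, so $K$ is a flow and an extension of $Y$. For $q\in K^{(2)}$ let $v_q(t)$ be the difference of the two solutions. If $q$ is on the diagonal, the associated equation \eqref{lin} is the linearized equation.

\begin{lemma}\label{limit}
Let $q_n\to q$ in $K^{(2)}$, with $q_n$ off the diagonal. Along a subsequence, $v_{q_n}(t)/\|v_{q_n}(0)\|$ converges in $C^2(S^1)$, locally uniformly in $t$, to an exponentially bounded entire solution $\psi$ of the equation \eqref{lin} associated with $q$. Moreover, $\|\psi(0)\|=1$, $\psi(t)\ne0$ for all $t$, and $z(\psi(t))\le2j_0$ with $j_0=j_0(K)$.
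\end{lemma}
\begin{proof}
Everything except the last bound follows from Lemma \ref{two} and the Arzel\`a--Ascoli theorem. If $s<0$ is a simple time for $\psi$, then $z(v_{q_n}(0))\le z(v_{q_n}(s))=z(\psi(s))$ for large $n$. So no sequence has $z(v_{q_n}(0))\to\infty$, and the zero numbers of all nonzero differences are bounded by some $2j_0$. This bound passes to $\psi$ at simple times, and then to all times by monotonicity.
\end{proof}

\begin{definition}
A pair $q$ is {\it regular} if $v_q\equiv0$ or $z(v_q(t))$ is independent of $t\in\R$.
\end{definition}

\begin{lemma}\label{reg}
{\rm(i)} The regular pairs form a closed set containing the nonwandering set of $K^{(2)}$.

{\rm(ii)} There is $C$ such that, for all regular pairs $((u_1,g),(u_2,g))$ and all $x\in S^1$,
\begin{equation}\label{bilip}
\|u_1-u_2\|_{C^3}\le C\big(|u_1(x)-u_2(x)|+|u_1'(x)-u_2'(x)|\big).
\end{equation}
\end{lemma}
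\begin{proof}
(i) If $q$ is not regular, there are simple times $s<t$ with $z(v_q(s))>z(v_q(t))$. Both numbers are constant on a neighborhood $U$ of $q$, so $U$ contains no regular pair. If $q'$ and $q'\cdot T$ both lie in $U$, then $z(v_{q'}(T+s))>z(v_{q'}(t))$, which forces $T<t-s$. Thus $q$ is wandering.

(ii) By Lemma \ref{two}, the $X$ and $C^3$ norms are equivalent on differences. If \eqref{bilip} fails, Lemma \ref{limit} gives regular pairs $q_n$ whose limit $\psi$ has a multiple zero at time $0$. Take simple times $s<0<t$ for $\psi$. Then $z(\psi(s))>z(\psi(t))$, and the same inequality holds for $v_{q_n}$ with $n$ large. This is a contradiction.
\end{proof}

\section{Almost Automorphically and Almost Periodically Forced Planar Flows}

In this section $f=f(t,x,u,u_x)$ is arbitrary. Fix $x_0\in S^1$ and put $\chi(u)=(u(x_0),u_x(x_0))$. For a compact connected invariant set and an integer $k\ge0$, consider the condition
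\begin{itemize}
\item[$(\mathrm H_k)$] $W_i$ is expanding for every $i<k$ and contracting for every $i>k$.
\end{itemize}
The set is {\it linearly stable} if $\limsup_{t\to\infty}t^{-1}\log\|\Psi(t,\omega)\|\le0$ at each of its points. We will prove two theorems.

\begin{theorem}\label{thmA}
Let $K\subset X\times Y$ be a minimal set or, more generally, a compact invariant set in which the union of the minimal sets is dense. Put $Y_0=Y_0(K)$.
\begin{itemize}
\item[\rm(1)] Every pair over $Y_0$ is regular and satisfies \eqref{bilip}. The map $(u,g)\mapsto(\chi(u),g)$ residually embeds $K$ into $\R^2\times Y$.
\item[\rm(2)] There are a minimal extension $Y^*$ of $Y$ that is one-to-one over $Y_0$, hence almost automorphic, and a compact invariant set
\[
K^*\subset\{(u,g,\zeta)\in K\times Y^*:p(\zeta)=g\}
\]
with the following properties. The projection $K^*\to K$ is onto, and is one-to-one over $Y_0$. For some Lipschitz field $G$ over $Y^*$, the map $(u,g,\zeta)\mapsto(\chi(u),\zeta)$ embeds $K^*$ into the flow of
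\[
\dot\xi=G(\xi,\zeta\cdot t),\quad\xi\in\R^2 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thmB}
Let $\Omega$ be an $\omega$-limit set.
\begin{itemize}
\item[\rm(1)] If $\Omega$ satisfies $(\mathrm H_k)$ for some $k$, then every pair in $\Omega^{(2)}$ is regular and satisfies \eqref{bilip}. For some Lipschitz field $G$ over $Y$, the map $(u,g)\mapsto(\chi(u),g)$ embeds $\Omega$ into the flow of $\dot\xi=G(\xi,g\cdot t)$, $\xi\in\R^2$.
\item[\rm(2)] The hypothesis of {\rm(1)} holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\dim V^c(\Omega)\le1$, or $\dim V^c(\Omega)=2$ and $\dim V^u(\Omega)$ is odd;
\item[\rm(b)] $\Omega$ is uniquely ergodic;
\item[\rm(c)] $\Omega$ is linearly stable.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
(i) If \eqref{eq} has a compact global attractor, Theorem \ref{thmA} applies to the closure of the union of all minimal sets. One residual set and one planar equation then serve for all of them.

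(ii) Stable minimal sets are linearly stable by \cite[Lemma 5.4]{SWZ}. So Theorem \ref{thmA} removes the stability hypothesis of \cite[Theorem 5.1]{SWZ}, while Theorem \ref{thmB} shows that under this hypothesis no fibre has to be discarded.
\end{remark}

We prepare the proofs with several lemmas. The first one passes from regular pairs to a planar equation.

\begin{lemma}\label{ode}
Let $K\subset X\times Y$ be compact and invariant, let $Z$ be an extension of $Y$, and let $E\subset\{(u,g,\zeta)\in K\times Z:p(\zeta)=g\}$ be compact and invariant. Suppose that $((u_1,g),(u_2,g))$ is regular whenever $(u_1,g,\zeta),(u_2,g,\zeta)\in E$. Then $(u,g,\zeta)\mapsto(\chi(u),\zeta)$ embeds $E$ into the flow of a planar Lipschitz field over $Z$.
\end{lemma}
\begin{proof}
The map is injective by \eqref{bilip}, so it is a homeomorphism onto its compact image. On the image define
\[
G(\chi(u),\zeta)=\chi\big(u_{xx}+g(0,\cdot,u,u_x)\big).
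\]
This function is continuous because $K$ carries the $C^3$ topology. By \eqref{bilip} it is uniformly Lipschitz in the first variable. Extend it by Lemma \ref{ext}. Along an orbit in $E$, the function $\xi(t)=\chi(u(t))$ solves $\dot\xi=G(\xi,\zeta\cdot t)$, and solutions of this equation are unique.
\end{proof}

The next three statements are purely topological. For an extension $M$ of $Y$, let $\mathcal P(M)$ be the set of Borel probability measures on $M$ that are carried by a single fibre. With the weak$^*$ topology and the push-forward flow, $\mathcal P(M)$ is an extension of $Y$ with convex fibres. The following lemma is due to Glasner \cite{Gl75}; we include the short proof.

\begin{lemma}\label{glasner}
There is a minimal set $Z\subset\mathcal P(M)$ with the following property.
\begin{itemize}
\item[$(*)$] If $\nu_1,\dots,\nu_n$ lie in one fibre of $Z$ and $O\subset Z$ is open and nonempty, then there are arbitrarily large $t$ with $\nu_i\cdot t\in O$ for all $i$.
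\end{itemize}
\end{lemma}
\begin{proof}
By Zorn's lemma, choose a set $\mathcal Q$ that is minimal under inclusion among the nonempty closed invariant subsets of $\mathcal P(M)$ with convex fibres. Fix $y\in Y$ and an extreme point $\nu_*$ of $\mathcal Q_y$. Let $Z$ be any minimal set of the flow on $\mathcal Q$. The barycenters of the measures in $\mathcal P(Z)$ form a closed invariant subset of $\mathcal Q$ with convex fibres, so they fill $\mathcal Q$. The only probability measure on $\mathcal Q_y$ with barycenter $\nu_*$ is the Dirac mass. Hence $\nu_*\in Z$, and $Z$ is the only minimal set in $\mathcal Q$.

The mean $\bar\nu$ of $\nu_1,\dots,\nu_n$ lies in $\mathcal Q$, so its $\omega$-limit set contains $Z$. Choose $t_l\to\infty$ such that $\bar\nu\cdot t_l\to\nu_*$ and each $\nu_i\cdot t_l$ converges. The limits lie in $\mathcal Q_y$ and have mean $\nu_*$, so all of them equal $\nu_*$. Choose $s$ with $\nu_*\cdot s\in O$, and take $t=t_l+s$ with $l$ large.
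\end{proof}

Let $Z_1,Z_2$ be minimal extensions of $Y$. We say that open sets $O_1\subset Z_1$ and $O_2\subset Z_2$ are {\it linked} if $p(O_1)\cap p(O_2)$ has nonempty interior. By \eqref{open}, this holds exactly when $p(O_1)\cap p(O_2)$ meets the residual invariant set $Y_1=Y_0(Z_1)\cap Y_0(Z_2)$. The next proof adapts the one for weak mixing of open proximal extensions \cite{vdW,Gl05}.

\begin{lemma}\label{linked}
Suppose that $Z_2$ has property $(*)$. If $O_1,O_2$ are linked and $O_1',O_2'$ are linked, then there are arbitrarily large $t$ for which $O_1\cap(O_1'\cdot(-t))$ and $O_2\cap(O_2'\cdot(-t))$ are linked.
\end{lemma}
\begin{proof}
After shrinking the four sets, we may assume $p(O_1)=p(O_2)=B$ and $p(O_1')=p(O_2')=B'$, with $B,B'$ open and nonempty. By minimality, finitely many translates $O_1\cdot s_j$ cover $Z_1$. Fix $y\in Y_1$, and let $J$ be the nonempty set of those $j$ with $y\in B\cdot s_j$. For $j\in J$ choose $\nu_j\in O_2\cdot s_j$ over $y$.

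By $(*)$ there is an arbitrarily large $s$ with $\nu_j\cdot s\in O_2'$ for all $j\in J$. Then $y\cdot s\in B'$, so some $\nu\in Z_1$ over $y$ has $\nu\cdot s\in O_1'$. This $\nu$ lies in some $O_1\cdot s_j$, and necessarily $j\in J$. The point $(\nu,\nu_j)\cdot(-s_j)$ belongs to $O_1\times O_2$, lies over $Y_1$, and is in $O_1'\times O_2'$ at time $t=s+s_j$.
\end{proof}

\begin{proposition}\label{nonw}
Let $K$ be an extension of $Y$ in which the union of the minimal sets is dense. Then every pair over $Y_0(K)$ is nonwandering in $K^{(2)}$.
\end{proposition}
\begin{proof}
We begin with an observation. Let $U\subset K$ be open and nonempty. Choose a minimal set $M$ meeting $U$, and let $Z\subset\mathcal P(M)$ be given by Lemma \ref{glasner}. Finitely many translates of $U$ cover $M$, so the open set $\{\nu\in Z:\nu(U)>0\}$ is nonempty. Since $Z$ is minimal, the projection of this set contains a nonempty open subset of $Y$, which lies in $p(U)$.

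Now let $(\omega_1,\omega_2)$ be a pair over $Y_0(K)$, let $U_i$ be an open neighborhood of $\omega_i$, and let $T>0$. By \eqref{open}, $p(U_1)\cap p(U_2)$ contains a nonempty open set $B$. The observation for $U_1\cap p^{-1}(B)$ gives a flow $Z_1$ and an open set $B_1\subset B$. For $U_2\cap p^{-1}(B_1)$ it gives $Z_2$ and $B_2\subset B_1$. Over a point of $B_2\cap Y_0(Z_1)\cap Y_0(Z_2)$, each $Z_i$ contains a measure that charges $U_i$. Hence, for some $\varepsilon>0$, the open sets
\[
O_i=\{\nu\in Z_i:\nu(U_i)>\varepsilon\},\quad i=1,2,
\]
are linked.

Fix $n\ge\varepsilon^{-2}$ and apply Lemma \ref{linked} $n$ times. We obtain times $0=t_0<\dots<t_n$ with gaps at least $T$, and measures $\nu_i\in Z_i$ over a common point, such that $\nu_i\cdot t_j\in O_i$ for all $i,j$. The probability measure $\nu_1\times\nu_2$ is carried by $K^{(2)}$. It gives mass greater than $\varepsilon^2$ to each of the $n+1$ sets $(U_1\times U_2)\cdot(-t_j)$. Two of these sets therefore meet in $K^{(2)}$, so some pair in $U_1\times U_2$ returns to $U_1\times U_2$ after a time at least $T$.
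\end{proof}

For arbitrary fibres we use a weaker form of recurrence. Here it matters that the flow on $Y$ is isometric.

\begin{lemma}\label{chain}
If $\Omega$ is an $\omega$-limit set, then every point of $\Omega^{(2)}$ is chain recurrent in $\Omega^{(2)}$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the $\omega$-limit set of $w(t)=\Pi^t(u_0,g_0)$, and let $q=(\omega_1,\omega_2)\in\Omega^{(2)}$. Choose $a_n<b_n<c_n$ such that $a_n$, $r_n=b_n-a_n$ and $s_n=c_n-b_n$ tend to infinity and
\[
w(a_n)\to\omega_1,\qquad w(b_n)\to\omega_2,\qquad w(c_n)\to\omega_1 .
\]
Consider the two orbit segments
\[
\big(w(a_n+t),w(b_n+t)\big)_{0\le t\le s_n},\qquad
\big(w(a_n+s_n+t),w(a_n+t)\big)_{0\le t\le r_n}.
\]
Up to errors tending to $0$, the first starts at $q$, the second starts where the first ends, and the second ends at $q$. The distance between the two base points is constant along each segment. It equals $d_Y(g_0\cdot a_n,g_0\cdot b_n)$ on the first and $d_Y(g_0\cdot c_n,g_0\cdot b_n)$ on the second, and both tend to $0$. By compactness, the segments approach $\Omega^{(2)}$ uniformly.

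Given $T$, cut the segments into pieces with lengths in $[T,2T]$. Replace the initial point of the first piece by $q$, and that of each other piece by a nearest point of $\Omega^{(2)}$. The semiflow is uniformly continuous on $[0,2T]\times\overline{w([1,\infty))}$. So we obtain closed chains through $q$ in $\Omega^{(2)}$ whose largest jump tends to $0$.
\end{proof}

\begin{lemma}\label{trap}
Let $K$ be a compact connected invariant set satisfying $(\mathrm H_k)$. Then every chain recurrent point of $K^{(2)}$ is regular.
\end{lemma}
\begin{proof}
Suppose that $q_*$ is chain recurrent and not regular. After a time translation, $v_{q_*}(0)$ has a multiple zero. So there are integers $n_->n_+$ with $z(v_{q_*}(t))\ge n_-$ for $t<0$ and $z(v_{q_*}(t))\le n_+$ for $t>0$. Either $n_+<2k$ or $n_->2k$. Assume first that $n_+<2k$. Let $\mathcal A$ be the set of pairs $q$ off the diagonal with $z(v_q(t))\le n_+$ for all $t>0$.

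{\it Step 1. There are $T\ge2$ and $\delta>0$ such that}
\begin{equation}\label{expand}
\|v_q(t)\|\ge2\|v_q(0)\|\quad\text{if }q\in\mathcal A,\ \|v_q(0)\|\le\delta,\ t\in[T,2T].
\end{equation}
Let $\mathcal L$ consist of all $(\omega,\psi(0))$ obtained in Lemma \ref{limit} from sequences $q_n\in\mathcal A$ with $q_n\to(\omega,\omega)$. This set is closed, and it is compact by Lemma \ref{two}. We may take $j_0>k$. By Lemma \ref{floq}(i), $\psi(0)\in W_0\oplus\dots\oplus W_{j_0}$. At positive simple times $z(\psi(t))\le n_+<2k$, so $\psi(0)\notin W_k\oplus\dots\oplus W_{j_0}$. Thus $\psi(0)$ has a nonzero component in $W_0\oplus\dots\oplus W_{k-1}$.

The projections onto the summands are continuous and uniformly bounded. So this component is bounded away from $0$ on $\mathcal L$, and $(\mathrm H_k)$ gives $T\ge2$ such that $\|\psi(t)\|\ge3$ for all $t\ge T$ and all these $\psi$. If \eqref{expand} failed for every $\delta$, Lemma \ref{limit} would produce such a $\psi$ with $\|\psi(t)\|\le2$ for some $t\in[T,2T]$. This proves \eqref{expand}.

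{\it Step 2. A trapping region.} By Lemma \ref{two} there is $c>0$ with $\|v_q(t)\|\ge c\|v_q(0)\|$ for all $q$ and all $t\in[T,2T]$. Put
\[
\eta=\min\{c\delta/2,\|v_{q_*}(0)\|\},\qquad\mathcal N=\{q\in\mathcal A:\|v_q(0)\|\ge\eta\}.
\]
Then $q_*\in\mathcal N$, and $\|v_q(t)\|\ge2\eta$ for $q\in\mathcal N$ and $t\in[T,2T]$. We claim that, for some $\varepsilon>0$,
\begin{equation}\label{trapped}
q\in\mathcal N,\ t\in[T,2T],\ d(q\cdot t,q')<\varepsilon
\quad\Longrightarrow\quad\|v_{q'}(0)\|\ge\eta,\ \ z(v_{q'}(-1))\le n_+ .
\end{equation}
Otherwise there are counterexamples with $q_n\to q$, $t_n\to t$ and $q_n'\to q\cdot t$. The norm inequality holds for large $n$. The pair $q$ is off the diagonal, so $v_q$ has a simple time $s\in(0,1)$. Both $q_n\cdot s$ and $q_n'\cdot(s-t)$ converge to $q\cdot s$. Since $s-t<-1$, for large $n$ we get
\[
z(v_{q_n'}(-1))\le z(v_{q_n'}(s-t))=z(v_{q_n}(s))\le n_+ .
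\]
This proves the claim.

The conclusion of \eqref{trapped} implies $q'\in\mathcal N$. A closed chain through $q_*$ with these $\varepsilon$ and $T$ therefore stays in $\mathcal N$. Its last step gives $z(v_{q_*}(-1))\le n_+$, a contradiction.

If $n_->2k$, reverse time, and let $\mathcal A$ consist of the pairs off the diagonal with $z(v_q(t))\ge n_-$ for all $t<0$. The limits in Step 1 now have a nonzero component in $W_{k+1}\oplus\dots\oplus W_{j_0}$, which expands in backward time. Step 2, with the zero number inequalities reversed, gives $z(v_{q_*}(1))\ge n_-$. This is again a contradiction.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{thmA}]
(1) By Proposition \ref{nonw} and Lemma \ref{reg}, pairs over $Y_0$ are regular and satisfy \eqref{bilip}. The map $(u,g)\mapsto(\chi(u),g)$ is continuous and closed on $K$. Its restriction to the full preimage of $\R^2\times Y_0$ is therefore closed as a map into $\R^2\times Y_0$. This restriction is injective, so it is a homeomorphism onto its image, and it carries $\Pi^t$ to a skew-product flow.

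(2) Let $Y^*$ be the closure of $\{K_g:g\in Y_0\}$ in the compact flow of nonempty closed subsets of $K$. Each $\zeta\in Y^*$ is contained in one fibre, so $Y^*$ is an extension of $Y$. By the definition of $Y_0$, its only point over $g\in Y_0$ is $K_g$. Any minimal subset of $Y^*$ projects onto $Y$ and so contains all these points. Hence $Y^*$ is minimal.

Put $K^*=\{(\omega,\zeta)\in K\times Y^*:\omega\in\zeta\}$. This set is compact and invariant, and its projection to $K$ is one-to-one over $Y_0$. The image is closed and contains $K\cap p^{-1}(Y_0)$. It therefore contains every minimal subset of $K$, and so it equals $K$. Any two points of a set $\zeta\in Y^*$ form a limit of pairs over $Y_0$, hence a regular pair by Lemma \ref{reg}(i). Now apply Lemma \ref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) By Lemmas \ref{chain} and \ref{trap}, all pairs are regular. Apply Lemma \ref{reg}(ii), and Lemma \ref{ode} with $Z=Y$.

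(2) In case (a), choose $k$ with $\dim V^u\in\{2k-1,2k\}$. Then $\dim V^u+\dim V^c\le2k+1$, and Lemma \ref{floq}(iii) gives $(\mathrm H_k)$.

For the other cases we use Schreiber's theorem \cite{Sc}: if $F(t,\omega)$ is a continuous subadditive cocycle over a compact flow, then $\lim_{t\to\infty}t^{-1}\max_\omega F(t,\omega)$ is the supremum of the growth rates of $F$ for the ergodic measures. We apply it to $\log\|\Psi(\pm t,\omega)|_{W_i}\|$.

In case (b), let $\lambda_i^-\le\lambda_i^+$ be the extreme Lyapunov exponents on $W_i$ of the unique invariant measure. Lemma \ref{floq}(ii) gives $\lambda_{i+1}^+<\lambda_i^-$. By Lemma \ref{floq}(iii), $\lambda_i^-<0$ for large $i$. Let $k$ be the first index with $\lambda_k^-\le0$. Then $\lambda_i^->0$ for $i<k$ and $\lambda_i^+<0$ for $i>k$, so Schreiber's theorem gives $(\mathrm H_k)$.

In case (c), the same theorem gives $\|\Psi(t,\omega)|_{W_0}\|\le C_\varepsilon e^{\varepsilon t}$ for $t\ge0$ and every $\varepsilon>0$. Then Lemma \ref{floq}(ii) gives $(\mathrm H_0)$.
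\end{proof}

\section{Circle Flows in the Spatially Homogeneous Case}

In this section $f=f(t,u,u_x)$. The shifts $(\sigma_au)(x)=u(x+a)$ are isometries of $X$ and commute with the semiflow. Put $\Sigma\Omega=\{(\sigma_au,g):(u,g)\in\Omega,\ a\in S^1\}$ and $m(u)=\max_xu(x)$.

\begin{theorem}\label{thmC}
Let $\Omega$ be an $\omega$-limit set containing no spatially homogeneous point, for example a spatially inhomogeneous minimal set.
\begin{itemize}
\item[\rm(1)] $\Sigma\Omega$ satisfies $(\mathrm H_k)$ for some $k\ge1$. For each $(u,g)\in\Sigma\Omega$, the function $u$ has smallest period $L=2\pi/k$ and a unique maximum point $-c(u)\in\R/L\Z$.
\item[\rm(2)] There are scalar Lipschitz fields $A,B$ over $Y$ such that $(u,g)\mapsto(m(u),c(u),g)$ embeds $\Sigma\Omega$ into the flow on $\R\times(\R/L\Z)\times Y$ of
\begin{equation}\label{cyl}
\dot m=A(m,g\cdot t),\qquad\dot c=B(m,g\cdot t).
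\end{equation}
\item[\rm(3)] If $\Omega$ is minimal, then for $g$ in a residual invariant set the fibre $\Omega_g$ lies in one shift orbit, and $\dot c$ is almost automorphic in $t$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (3) is the known circle flow theorem (\cite[Theorem 3.1(1)]{SWZ} and \cite[Theorem 1.2]{SWZ3}). We include it to show how it follows from (2). Part (2) also describes the exceptional fibres and applies to sets that are not minimal.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Let $\Omega$ be the $\omega$-limit set of $(u_0,g_0)$. The derivative $\varphi_x(t,\cdot;u_0,g_0)$ is a nontrivial solution of an equation of the form \eqref{lin}. For large $t$ its zeros are simple and their number is a constant $2k\ge2$. For an entire solution $u(t)$ in $\Omega$, the function $u_x(t)$ is nonzero and is a $C^1$ limit of such derivatives. Hence $z(u_x(t))=2k$ at simple times, and by Lemma \ref{zero} all times are simple. The same is then true on $\Sigma\Omega$.

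Since $u_x$ solves the linearized equation, Lemma \ref{floq}(i) gives $u_x\in W_k(u,g)$. Its norm is bounded above and away from $0$ on the compact connected invariant set $\Sigma\Omega$. Lemma \ref{floq}(ii) now gives $(\mathrm H_k)$.

Every point of $(\Sigma\Omega)^{(2)}$ is the image of a point of $\Omega^{(2)}$ under some $\sigma_a\times\sigma_b$. It is chain recurrent by Lemma \ref{chain}, and regular by Lemma \ref{trap}. So \eqref{bilip} holds for all pairs in $\Sigma\Omega$.

Applied to $u$ and $\sigma_au$, this estimate shows that $x\mapsto(u(x),u_x(x))$ traces a simple closed curve over one smallest period of $u$. Its tangent $(u_x,u_{xx})$ never vanishes. The tangent is vertical exactly at the zeros of $u_x$, and there its angular velocity is $-1$. By Hopf's theorem on turning tangents, $u_x$ has exactly two zeros in a smallest period. This proves (1).

(2) The maximum is nondegenerate, so $c(u)$ is continuous on $\Sigma\Omega$. Write $u=U(\cdot+c(u))$. Then $(U,g)$ belongs to the compact set $\mathcal U=\{(U,g)\in\Sigma\Omega:U(0)=m(U)\}$. On this set $U'(0)=0$, and $U''(0)$ is bounded away from $0$. By \eqref{bilip} at $x=0$,
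\begin{equation}\label{amp}
\|U_1-U_2\|_{C^3}\le C|m(U_1)-m(U_2)|\quad\text{for }(U_1,g),(U_2,g)\in\mathcal U.
\end{equation}
In particular, $(m(u),c(u),g)$ determines $u$. For $(U,g)\in\mathcal U$ and $m=m(U)$, put
\[
A(m,g)=U''(0)+g(0,m,0),\qquad B(m,g)=g_{u_x}(0,m,0)+\frac{U'''(0)}{U''(0)} .
\]
These functions are continuous, and by \eqref{amp} they are uniformly Lipschitz in $m$. Extend them by Lemma \ref{ext}. Along a solution we have $u_x(t,-c(t))=0$. As in \cite{SWZ}, the implicit function theorem gives $\dot c=u_{xt}/u_{xx}$ and $\dot m=u_t$, both evaluated at $x=-c(t)$. These are the equations \eqref{cyl}.

(3) The image of $\Omega$ under $(u,g)\mapsto(m(u),g)$ is a minimal set of the first equation in \eqref{cyl}. By Lemma \ref{scalar} it has one-point fibres over a residual invariant set. For such $g$, \eqref{amp} shows that $\Omega_g$ lies in one shift orbit, and $B(m(t),g\cdot t)$ is almost automorphic.
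\end{proof}

\section{Minimal Sets without the Embedding Property}

In this section we show that the exceptional fibres in Theorem \ref{thmA} can have any finite dimension or more. In particular, Theorem \ref{thmB}(1) fails without its hypothesis.

\begin{theorem}\label{thmD}
For every $d\ge1$ there is a $C^\infty$ nonlinearity $f(t,x,u)=F(t,u)+h(t,x)$ with the following properties. The function $F$ is $1$-periodic in $t$. The function $h$ is even in $x$ and is a uniform limit, with all derivatives, of functions with integer periods in $t$. There is a minimal set $M$ whose fibre over $f$ contains a ball
\[
\Big\{u_*+\sum_{k=0}^{d-1}\theta_k\cos kx:\ \theta\in\R^d,\ |\theta|\le\rho\Big\},\qquad\rho>0 .
\]
If $d\ge n+2$, then $M$ is not homeomorphic to any subset of $\R^n\times H(f)$.
\end{theorem}

We first build a scalar minimal set with an orbit that is strongly repelling in the past and strongly attracting in the future. As in Millionshchikov's construction \cite{Mi}, we use smaller and rarer kicks at the moments when an attractor and a repeller nearly meet. We then add cut-off copies of linear solutions that decay in both time directions, in the spirit of the classical examples in Favard theory (see Johnson \cite{Jo}). The nonlinearity will be affine near the scalar minimal set, which makes this superposition exact.

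Put $\Lambda=e^{2d^2}$. Let $P$ be a smooth increasing diffeomorphism of $\R$ with $P(\xi)=\Lambda\xi$ for $\xi\le-1$ and $P(\xi)=\xi/\Lambda$ for $\xi\ge1$. With $s(\xi)=-\operatorname{sgn}\xi$, the slope of $P$ on these half-lines is $\Lambda^{s(\xi)}$.

\begin{lemma}\label{disc}
There are integers $T_0<T_1<\cdots$, each dividing the next, and a continuous function $\kappa$ on the odometer $D=\varprojlim\Z/T_n\Z$ such that
\[
S(\xi,y)=(P(\xi)+\kappa(y),y+1)
\]
has a compact minimal set $M_0\subset\{|\xi|\ge2\}\times D$. This set contains an orbit $(\gamma_j,j)_{j\in\Z}$ whose signs $s_j=s(\gamma_j)$ satisfy
\begin{equation}\label{signs}
s_{-1-j}=-s_j\quad(j\in\Z),\qquad s_0+\dots+s_{J-1}\le-J/2\quad(J\ge1).
\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha_n=(1+2^{-n})/2$. At stage $n$ we construct an integer $\tau=\tau_n\ge1$, a sequence $\kappa=\kappa^n$ of period $T=T_n=2\tau$, and a bounded solution $\gamma=\gamma^n$ of $\gamma_{j+1}=P(\gamma_j)+\kappa_j$, $j\in\Z$. With $s_j=s(\gamma_j)$, we require:
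\begin{itemize}
\item[(a)] $|\gamma_j|\ge2+2^{-n}$ for all $j$;
\item[(b)] $s_{-1-j}=-s_j$ for all $j$, and $s_{j+T}=s_j$ for $j\ge\tau$;
\item[(c)] $s_0+\dots+s_{J-1}\le-\alpha_nJ$ for $J\ge1$;
\item[(d)] $\gamma_{\tau+T}-\gamma_\tau=\gamma_{-\tau}-\gamma_{-\tau-T}$.
\end{itemize}
For $n=0$ take $\tau=1$, $\kappa\equiv6\Lambda$ and $\gamma_0=3\Lambda$. Then $\gamma_{-1}=-3$, and $\gamma_{j+1}-\gamma_j=\gamma_{-j}-\gamma_{-j-1}=3(1+\Lambda)\Lambda^{-j}$ for $j\ge0$. So (a)--(d) hold.

{\it Step 1. Consequences of {\rm(a)--(d)}.} Put $N_i=\tau+iT$ and $\mu=\Lambda^{s_\tau+\dots+s_{\tau+T-1}}$. By (b) and (c), $\mu<1$. For $j\ge\tau$ the points $\gamma_j$ and $\gamma_{j+T}$ lie on the same affine branch of $P$, and so do $\gamma_{-1-j}$ and $\gamma_{-1-j-T}$. Hence, for $i\ge0$,
\[
\gamma_{N_{i+1}}-\gamma_{N_i}=\mu^i(\gamma_{N_1}-\gamma_{N_0}),\qquad
\gamma_{-N_i}-\gamma_{-N_{i+1}}=\mu^i(\gamma_{-N_0}-\gamma_{-N_1}).
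\]
So the limits $\gamma^\pm=\lim_i\gamma_{\pm N_i}$ exist, and by (d),
\begin{equation}\label{sym}
\gamma_{N_i}+\gamma_{-N_i}\ \text{ is independent of }i\ge0 .
\end{equation}
Put $\Delta_n=|\gamma^+-\gamma^-|$.

{\it Step 2. The next stage.} Fix $k$ such that $|\gamma_{\pm N_l}-\gamma^\pm|\le2^{-n-2}$ for all $l\ge k$. Let $l>k$ be large with $l-k$ even. Put $i=(k+l)/2$, $\tau'=N_i$ and $T'=2\tau'=N_k+N_l=(2i+1)T$. By \eqref{sym} we may define
\[
b=\gamma_{-N_k}-\gamma_{N_l}=\gamma_{-N_l}-\gamma_{N_k},\qquad
e=\gamma_{N_l}-\gamma_{N_i}=\gamma_{-N_i}-\gamma_{-N_l}.
\]
Let $\kappa'_j=\kappa_j+b$ if $j\equiv\tau'-1\pmod{T'}$, and $\kappa'_j=\kappa_j$ otherwise. Define $T'$-periodic sequences by
\[
a_{\tau'+j}=\gamma_{-N_k+j},\qquad r_{\tau'+j}=\gamma_{-N_l+j}\qquad(0\le j<T').
\]
The index shifts here are multiples of $T$. By the two expressions for $b$, both sequences solve the recursion with $\kappa'$. Let $\gamma'$ be the solution of that recursion with $\gamma'_0=\gamma_0$. Then
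\[
\gamma'_j=\gamma_j\quad(-\tau'\le j<\tau'),\qquad
\gamma'_{\tau'}-a_{\tau'}=-e,\qquad\gamma'_{-\tau'}-r_{-\tau'}=e .
\]

Let $E_j=s(a_{\tau'})+\dots+s(a_{\tau'+j-1})$. The first $N_k$ terms are at most $1$, and (c) applies to the rest of the period. So
\begin{equation}\label{partial}
E_j\le\min\{N_k,\,2N_k-\alpha_nj\}\quad\text{for }0\le j\le T' .
\end{equation}
For large $l$ this gives $E_{T'}<0$, and hence $E_j\le N_k$ for all $j\ge0$. Since $e\to0$ as $l\to\infty$, we may also assume $\Lambda^{N_k}|e|\le2^{-n-1}$. By (b), $s(r_{-1-j})=-s(a_j)$ for $j\ge\tau'$. Induction on $j\ge0$ now gives
\begin{equation}\label{track}
\gamma'_{\tau'+j}-a_{\tau'+j}=-e\Lambda^{E_j},\qquad
\gamma'_{-\tau'-j}-r_{-\tau'-j}=e\Lambda^{E_j}.
\end{equation}
Indeed, the right sides have modulus at most $2^{-n-1}$, so the points compared stay on the same affine branch.

Thus $\gamma'$ is bounded and satisfies (a) and (b) at stage $n+1$. It satisfies (d), because both sides equal $e(1-\Lambda^{E_{T'}})$. For $J\le\tau'$, (c) is inherited. For $J>\tau'$, the interval $[\tau',J)$ meets at most $J/\tau'$ periods of $a$. So (c) and \eqref{partial} bound the sum of the first $J$ signs by $-\alpha_nJ+2N_kJ/\tau'$. This is at most $-\alpha_{n+1}J$ when $l$ is large. Finally, by \eqref{track} and the choice of $k$,
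\begin{equation}\label{small}
\Delta_{n+1}=|\gamma_{-N_k}-\gamma_{-N_l}|\le2^{-n-1},\qquad|b|\le\Delta_n+2^{-n-1}.
\end{equation}

{\it Step 3. The limit.} By \eqref{small}, the sequences $\kappa^n$ converge uniformly and define a continuous function $\kappa$ on $D$. The sequences $\gamma^n$ stabilize on each finite interval. Their limit $\gamma$ solves the limiting recursion and satisfies $|\gamma_j|\ge2$ and \eqref{signs}. It is bounded, because $\sup|\gamma^{n+1}|\le\sup|\gamma^n|+2^{-n-1}$.

Call a translate of $[-\tau_n,\tau_n)$ by a multiple of $T_n$ an $n$-block. Each $(n+1)$-block is a union of $n$-blocks. On each $(n+1)$-block, $\gamma^{n+1}$ is within $2^{-n-1}$ of a translate, by a multiple of $T_n$, of a piece of $\gamma^n$ that contains the index $0$. Applying this at all later stages, we see that on each $(n+1)$-block $\gamma$ is within $\sum_{i>n}2^{-i-1}$ of a translate of $\gamma^{n+1}$ by a multiple of $T_{n+1}$. Hence each $(n+1)$-block contains some $j\in T_n\Z$ with $|\gamma_j-\gamma_0|\le2^{-n}$. So $(\gamma_0,0)$ returns to each of its neighborhoods with bounded gaps, and its orbit closure $M_0$ is minimal.
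\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
{\it Step 1. A scalar equation.} Let $\beta$ be smooth and nondecreasing on $[0,1]$, with $\beta=0$ near $0$ and $\beta=1$ on $[1/2,1]$. Put $P_t=(1-\beta(t))\,\mathrm{id}+\beta(t)P$, and let $F(t,u)=(\partial_tP_t)(P_t^{-1}(u))$, extended $1$-periodically. Let $\eta$ be smooth, with support in $(1/2,1)$ and integral $1$. For $y\in D$ put $h^0_y(t)=\sum_j\kappa(y+j)\eta(t-j)$.

For $m=(\xi,y)\in M_0$, let $w_m$ solve $\dot w=F(t,w)+h^0_y(t)$ with $w(0)=\xi$. Then $S^jm=(w_m(j),y+j)$. Write $s_j(m)=s(w_m(j))$. On the interval of radius $1$ about $w_m(j)$, each $P_t$ is affine with slope at least $1/\Lambda$. Also $F=0$ in the second half of each period. Therefore
\begin{equation}\label{affine}
F(t,w_m(t)+v)=F(t,w_m(t))+c_m(t)v\quad\text{for }|v|\le1/\Lambda,
\end{equation}
where $c_m(t)=\frac{d}{dt}\log\big(1+\beta(t-j)(\Lambda^{s_j(m)}-1)\big)$ on $[j,j+1]$. The integral of $c_m$ over this interval is $2d^2s_j(m)$.

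Let $m_*=(\gamma_0,0)$. For $\theta\in\R^d$ the function
\[
v^\theta(t,x)=\exp\Big(\int_0^tc_{m_*}\Big)\sum_{k=0}^{d-1}\theta_ke^{-k^2t}\cos kx
\]
solves $v_t=v_{xx}+c_{m_*}v$. By \eqref{signs}, the first factor is $O(e^{-d^2|t|})$. So $v^\theta$ and each of its derivatives are $O(|\theta|e^{-|t|})$. Fix $\rho>0$ such that
\begin{equation}\label{rho}
\sum_{j\in\Z}\ \sup_{|\theta|\le\rho,\ x\in S^1}|v^\theta(t-j,x)|\le1/\Lambda\quad\text{for all }t .
\end{equation}

{\it Step 2. The forcing.} Let $D_0$ be the set of $y\in D\setminus\Z$ over which $M_0$ has a single point $m(y)$. It is invariant, and it is residual by Lemma \ref{scalar}. By minimality, the points $m(y)$ are dense in $M_0$. Choose distinct $y_n\in D_0$, $n\ge1$, with $m(y_n)\to m_*$ and $s_j(m(y_n))=s_j(m_*)$ for $|j|\le n$. By upper semicontinuity of the fibres, there are pairwise disjoint clopen sets $C_n\ni y_n$, not containing $0$ and with diameters tending to $0$, such that
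\begin{equation}\label{match}
c_m=c_{m_*}\ \text{ on }[-n,n]\quad\text{for every }m\in M_0\text{ over }C_n .
\end{equation}

Let $(\theta^n)$ be a dense sequence in the ball $|\theta|\le\rho$. Take smooth cutoffs $0\le\zeta_n\le1$ with support in $[-n,n]$, equal to $1$ on $[1-n,n-1]$, and with each derivative bounded independently of $n$. For $y\in C_n$ put $\phi_y=\zeta_nv^{\theta^n}$ and $e_y=\zeta_n'v^{\theta^n}$. For all other $y$ put $\phi_y=e_y=0$. Define
\[
V_y(t,x)=\sum_{j\in\Z}\phi_{y+j}(t-j,x),\qquad
h_y(t,x)=h^0_y(t)+\sum_{j\in\Z}e_{y+j}(t-j,x).
\]
Let $m\in M_0$ lie over $y$. By \eqref{match}, $(\partial_t-\partial_x^2-c_m)V_y=h_y-h^0_y$. By \eqref{rho}, $|V_y|\le1/\Lambda$. So \eqref{affine} shows that $u_m=w_m+V_y$ is an entire solution of
\begin{equation}\label{ex}
u_t=u_{xx}+F(t,u)+h_y(t,x).
\end{equation}
These solutions are uniformly bounded with all derivatives. Moreover, $u_{Sm}(t)=u_m(t+1)$ and $h_{y+1}(t)=h_y(t+1)$.

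Each clopen set $C_n$ is a union of residue classes modulo some $T_N$. Its contribution to $h_y$ is therefore locally constant in $y$ and has an integer period in $t$. Each $C^r$ norm of this contribution is $O(e^{-n})$, since $\zeta_n'$ vanishes outside $n-1\le|t|\le n$. Likewise, replacing $\kappa$ by $\kappa^n$ approximates $h^0_y$ in each $C^r$ norm by periodic functions that are locally constant in $y$. Hence $h_y$ depends continuously on $y$. Taking $h=h_y$ with $y=0$, we obtain $f=F+h$ of the required form, and $F+h_y\in H(f)$ for all $y\in D$.

{\it Step 3. The minimal set.} The sets $C_n$ accumulate only at $0$, so $y\mapsto\phi_y$ is locally constant on $D\setminus\{0\}$. By dominated convergence, $y\mapsto V_y(0,\cdot)\in X$ is continuous at every $y\notin\Z$. Separating the term $j=0$, we see in the same way that
\begin{equation}\label{jump}
V_{y_n}(0,\cdot)-v^{\theta^n}(0,\cdot)\to V_0(0,\cdot)\quad\text{in }X .
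\end{equation}

Let $\hat M$ be the closure in $X\times D$ of $\{(u_{m(y)}(0),y):y\in D_0\}$. It is compact and invariant under the time-one map of \eqref{ex}. Both $m(\cdot)$ and $y\mapsto V_y(0,\cdot)$ are continuous on $D_0$, so $\hat M$ has exactly one point over each $y\in D_0$. Any minimal subset of $\hat M$ projects onto $D$ and contains these points. Hence $\hat M$ is minimal, and
\[
M=\{\Pi^t(u,F+h_y):(u,y)\in\hat M,\ 0\le t\le1\}
\]
is a minimal set in $X\times H(f)$. Every $\theta$ with $|\theta|\le\rho$ is the limit of a subsequence of $(\theta^n)$. By \eqref{jump}, the fibre of $M$ over $f$ contains $u_*+v^\theta(0,\cdot)$, where $u_*=\gamma_0+V_0(0,\cdot)$. This is the required ball.

All frequencies of $f$ lie in $2\pi\mathbb Q$. So $H(f)$ is a compact abelian group whose character group has rank at most one, and $\dim H(f)\le1$. Thus $\R^n\times H(f)$ has topological dimension at most $n+1$, and contains no $d$-dimensional ball when $d\ge n+2$.
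\end{proof}

\begin{remark}
The solutions above are even and $2\pi$-periodic in $x$, so they also form a minimal set of the Neumann problem on $(0,\pi)$. For separated boundary conditions, Shen and Yi \cite{SY96} showed that uniquely ergodic minimal sets are conjugate to flows in $\R\times H(f)$. The question for general minimal sets is raised in \cite[Section 1]{SWZ3}, where it is answered affirmatively for some classes of $f(t,u,u_x)$. Theorem \ref{thmD} with $d=3$ shows that the answer is negative when $f$ may depend on $x$.
\end{remark}

\begin{remark}
We do not know whether every $\omega$-limit set of \eqref{eq} is residually embedded into $\R^2\times H(f)$, or whether the forcing in Theorem \ref{thmD} can be made quasi-periodic.
\end{remark}

\end{document}
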